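\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{remark}
\newtheorem*{notn}{Notation}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tP}{\widetilde{\mathbb{P}}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\OP}{O_{\mathrm{P}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\e}{\varepsilon}

\title{Spreading Many Rumors in Optimal Time Without Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

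\begin{document}
\maketitle

\begin{abstract}
One rumor, pushed along random calls, reaches $n$ nodes in $\log_2n+\log n+O(1)$ rounds \cite{FG}, \cite{Pi}. We determine the optimal time for $k$ rumors when a call can carry only one of them, and we show that plain forwarding attains it. The rule is to send the latest rumor that the receiver lacks. For one source and $k\le n^{1-\e}$, this rule finishes within a number of rounds, bounded in probability, of the best network code designed with knowledge of all future calls. For $k=o(\log n)$, w.h.p.\ it finishes exactly when the last node gets its $k$th call from an informed node. For every $k$ and every initial placement of the rumors it is optimal up to a factor $1+o(1)$.
\end{abstract}
AMS Classification Codes: 60C05, 05C80, 68W15.

\section{Introduction}
The \emph{push model} of randomized rumor spreading has $n$ nodes and proceeds in rounds $t=1,2,\ldots$. In each round every node $u$ \emph{calls} a node $\phi_t(u)\in[n]$ and may send it one packet. The $\phi_t(u)$ are independent and uniform. A node may receive several packets in a round, and it can pass on their contents from the next round on. Frieze and Grimmett \cite{FG} proved that a single rumor w.h.p.\ reaches every node in $(1+o(1))(\log_2n+\log n)$ rounds. Pittel \cite{Pi} sharpened this to $\log_2n+\log n+\OP(1)$. Here $\log$ is the natural logarithm, and $X_n=\OP(a_n)$ means that $X_n/a_n$ is bounded in probability.

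Suppose now that there are $k$ rumors, such as the pieces of a large file, and that each fills a whole packet. The rumors then compete for the calls. Deb, M\'edard and Choute \cite{DMC} proposed sending random linear combinations of them, and Haeupler \cite{Ha} proved that this \emph{algebraic gossip} takes $O(k+\log n)$ rounds. The same order can be reached without coding. Fernandess and Malkhi \cite{FM} did this for rumors that start at different nodes. For a single source, Sanghavi, Hajek and Massouli\'e \cite{SHM} obtained $9k+(2+o(1))\log_2n$ rounds by alternating pushes with pulls. They also showed that pushing alone takes $\Omega(k\log n)$ rounds if the rumor is chosen without consulting the receiver.

The correct leading constant is known in some related settings. If the rumors start at different nodes and a node may answer any number of pull requests in a round, then $(1+o(1))k$ rounds suffice with coding for $k$ large \cite{Ha}, and without coding for $k=n$ \cite{SHM}. Khabbazian and Niu \cite{KN} obtained $k+o(k)+O(\log n)$ rounds by combining coding with calls arranged along a random ring. The work closest to ours is that of Bonald, Massouli\'e, Mathieu, Perino and Twigg \cite{BMMPT} on live streaming. They studied the rule of pushing the \emph{latest useful} piece. When the source emits pieces at a fixed rate below the upload capacity, they showed that a given piece reaches most nodes within $\log_2n+O(1)$ rounds.

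These results leave a basic question open. How many rounds does the push model need to bring all $k$ rumors to all $n$ nodes, and is coding needed to attain this time? We find the time, and we show that the latest useful rule, run at full capacity, attains it.

We first describe the benchmark. Rumors and packets are symbols from the same finite alphabet. Control information, such as lists of rumor numbers or coding coefficients, is free as long as it does not depend on the contents of the rumors. Rumor $j$ starts at its \emph{owner} $o_j$. If there is just one owner we call it the \emph{source}. A \emph{journey} is a sequence of calls $u_0\to u_1\to\cdots\to u_l$ made in strictly increasing rounds. A node is \emph{informed} once it is an owner or the end of a journey from an owner. Let $\sigma_k$ be the first round by which every node other than the owners has received $k$ calls from informed nodes. No protocol can finish before $\sigma_k$.

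For a single source there is a better bound. Let $f_v(t)$ be the largest number of call-disjoint journeys from the source to $v$ in the first $t$ rounds, and let
$$\tau_k=\min\{t: f_v(t)\ge k\text{ for all $v$ other than the source}\}\ \ge\ \sigma_k .$$
If $f_v(t)<k$, then by Menger's theorem in the time-expanded digraph \cite{Be}, some set of fewer than $k$ calls meets all these journeys. Whatever $v$ has learned is a function of the packets on those calls. So no protocol finishes before $\tau_k$, even if it uses coding and knows all calls in advance. With a large alphabet such a protocol can finish exactly at $\tau_k$ \cite{ACLY}.

Define $t_k=t_k(n)$ and $\beta=\beta(k,n)$ by
$$\P(\Po(t_k)<k)=\frac1n,\qquad \beta=1+\sqrt{k/\log n}.$$
Let $T$ be the first round by which every node has every rumor under the latest useful rule, which is stated precisely as Algorithm LUF in Section \ref{sec:alg}.

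\begin{thm}\label{th1}
Fix $\e>0$, let $1\le k=k(n)\le n^{1-\e}$, and let all rumors start at one source.
\begin{enumerate}[(a)]
\item $T=\tau_k+\OP(1)$.
\item If $k=o(\log n)$, then w.h.p.\ $T=\tau_k=\sigma_k$.
\item Each of $T,\tau_k,\sigma_k$ equals $\log_2n+t_k+\OP(\beta)$.
\end{enumerate}
\end{thm}

For fixed $k$ we have $t_k=\log n+(k-1)\log\log n+O(1)$, so the case $k=1$ of (c) is Pittel's theorem. If $k\sim c\log n$ then $t_k\sim x\log n$, where $x>c$ solves $x-c-c\log(x/c)=1$. If $k/\log n\to\infty$ then $t_k=k+(1+o(1))\sqrt{2k\log n}$.

Our second theorem has no restriction on $k$ or on the owners.

\begin{thm}\label{th2}
For every $k=k(n)\ge1$ and every choice of owners, w.h.p.\ $T\le(1+o(1))(\log_2n+t_k)$, and w.h.p.\ every protocol needs at least $(1-o(1))(\log_2n+t_k)$ rounds.
\end{thm}

\section{Description of the forwarding procedure}\label{sec:alg}
Every node keeps a \emph{stock} of rumors, which is initially empty. We say that it \emph{holds} the rumors in its stock and \emph{lacks} the others. It is \emph{finished} when it holds all $k$. The \emph{top} of a nonempty stock is its highest-numbered rumor.

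\subsection{Forwarding Algorithm LUF}
\noindent{\bf FOR} $t=1,2,\ldots$ {\bf DO}
\begin{enumerate}[{Step} 1]
\item If $t\le k$, the owner $o_t$ adds rumor $t$ to its stock.
\item Every node $u$ \emph{offers} its present stock to $\phi_t(u)$.
\item Every node goes through its callers in a uniformly random order. From each it takes the highest-numbered offered rumor that it still lacks, if there is one.
\end{enumerate}
A call is \emph{useful} if a rumor is taken and \emph{wasted} otherwise.

The analysis runs as follows. Since new rumors have priority, rumor $j$ is the top of a constant fraction of all stocks about $\log_2n$ rounds after its release. Different rumors get there in different rounds. As a result, a node that has fallen $m$ rumors behind wastes a call with probability exponentially small in $m$. The nodes that finish last are those that receive unusually few calls, and they spend nearly all their time far behind. So they waste almost no call that any other protocol could have used.

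\begin{notn}
Put
$$L=\lfloor\log_2n\rfloor-8,\quad \delta=2^{-11},\quad \rho=e^{-\delta/2},\quad m_0=\lceil 2\delta^{-1}\log n\rceil,\quad \eta=\frac{5\log^2n}{n}.$$
Thus $n/512<2^L\le n/256$ and $\rho^{m_0}\le1/n$. \emph{Stage} $s$ means round $L+s$, for $s>-L$. We write $h_v(s)$ for the number of rumors that $v$ holds at the end of stage $s$, and $\nu(s)$ for the fraction of nodes then unfinished. The letters $C,c$ denote positive constants that may change from line to line, and $n$ is always large.
\end{notn}

\begin{rem}\label{rem:control}
The proof of Theorem \ref{th1} uses only two properties of the choice in Step 3. If the receiver lacks the top of the offer, it takes that rumor. If the offer contains one of the $m_0$ lowest-numbered rumors that the receiver lacks, the call is useful. So the theorem also holds for a version of LUF with $O(\log^2n)$ control bits per call.
\end{rem}

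\section{Structural properties}
Let $F(t)=\P(\Po(t)<k)$. Fix a constant $K\ge1$, on which other constants may depend, and let $t_0$ be the largest integer with $F(t_0)\ge K/n$. (The symbol $t_0$ is not a case of $t_k$.) Since $-F'(t)=\P(\Po(t)=k-1)$, comparison with a geometric series gives
$$1-k/t\le -F'(t)/F(t)\le1\qquad(t>k).$$
The standard Poisson tail estimates give
\begin{equation}\label{eq:gap}
t_0-k=\Theta(\log n)\ \text{ if }k=O(\log n),\qquad t_0-k\sim\sqrt{2k\log n}\ \text{ if }k/\log n\to\infty .
\end{equation}
Put $r=k/t_0$ and $\mu=1-r$. It follows that
\begin{equation}\label{eq:t0}
\mu=\Theta(1/\beta),\qquad K/n\le F(t_0)\le eK/n,\qquad 0\le t_k-t_0=O(\beta).
\end{equation}

We begin with the lower bound.

\begin{lem}\label{lem:lower}
Let $k\le n^{1-\e}$, let there be $a$ owners, and put $L'=\lfloor\log_2(n/a)\rfloor-1$. Then $\P(\sigma_k\le L'+t_0)\le e^{-K/3}$.
\end{lem}
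\begin{proof}
The number of informed nodes at most doubles in a round. So after $L'$ rounds at least $n/2$ nodes are uninformed, and none of them has been called by an informed node. Each receives $\Bin(nt_0,1/n)$ calls in the next $t_0$ rounds. As $k\le t_0=o(n)$, we have $\P(\Bin(nt_0,1/n)=i)\sim\P(\Po(t_0)=i)$ uniformly for $i<k$. So each receives fewer than $k$ calls with probability at least $(1-o(1))K/n$. Occupancy numbers are negatively associated \cite{DR}. Hence all of them receive $k$ or more calls with probability at most $(1-(1-o(1))K/n)^{n/2}\le e^{-K/3}$.
\end{proof}

The next two lemmas hold for every $k$ and all owners.

\begin{defn}
Rumor $j$ is \emph{seeded} if at least $\delta n$ nodes make an offer with top $j$ in stage $j$.
\end{defn}

The tops of the stocks evolve as in the PRIORITY PUSH protocol of \cite{SHM}, where it is shown that a given rumor reaches a constant fraction of the nodes. The same protocol is studied in \cite{BMMPT} as the latest blind rule. We need a version that names the round.

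\begin{lem}\label{lem:seed}
Each rumor is seeded with probability $1-O(\log^2n/n)$.
\end{lem}
\begin{proof}
Fix $j$ and let $I=\{o_i:j\le i\le\min\{j+L,k\}\}$. For $0\le a\le L-1$, consider the stocks at the end of round $j+a$. Let $P_a$ consist of $I$ and all nodes with top at least $j$. Let $D_a$ consist of the nodes outside $I$ with top exactly $j$. The number of nodes with top at least $j$ is at most $2$ when $a=0$, and in one round it goes from $x$ to at most $2(x+1)$. So $|P_a|\le p_a:=2^{a+2}+L$. Also $|D_0|=1$ unless $\phi_j(o_j)\in I$, which has probability $O(L/n)$.

For $a\le L-2$, expose the calls made by $P_a$ in round $j+a+1$ one at a time. A call \emph{clashes} if its target lies in $P_a$ or is the target of one of the earlier calls. Given the past, the number $c_a$ of clashes is dominated by $\Bin(p_a,2p_a/n)$.

The nodes of $D_a$ and the targets of their non-clashing calls are at least $2|D_a|-c_a$ distinct nodes outside $I$. Discard those hit by a clashing call. Every remaining node lies in $D_{a+1}$, because nodes outside $P_a$ offer only rumors below $j$. Hence $|D_{a+1}|\ge2|D_a|-2c_a$. When $|D_0|=1$ this gives
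$$|D_{L-1}|\ge2^{L-1}(1-X),\qquad X=\sum_{a=0}^{L-2}2^{-a}c_a .$$
The variable $X$ is dominated by the corresponding sum of independent binomials. Since $p_a^2\le32\cdot4^a+2L^2$, that sum has mean at most $(32\cdot2^L+8L^2)/n\le1/8+o(1)$ and variance $O(L^2/n)$. By Chebyshev's inequality, $X\le1/2$ with probability $1-O(L^2/n)$. Then $|D_{L-1}|\ge2^{L-2}\ge\delta n$, and all these nodes offer top $j$ in round $j+L$.
\end{proof}

Divide $[k]$ into $\lceil k/n\rceil$ \emph{blocks} of at most $n$ rumors each.

\begin{lem}\label{lem:avail}
With probability $1-o(1/n)$, a given block has the following property. For every nonempty set $S$ of seeded rumors in the block, at most $n\rho^{|S|}+2\log^2n$ nodes lack all of $S$ at the end of stage $\max S$.
\end{lem}
\begin{proof}
Say that a node \emph{misses} $j$ if it receives no offer with top $j$ in stage $j$. A node that does not miss $j$ holds $j$ at the end of that stage. Fix a set $S$ of $m$ rumors and a set of $b=\lceil\log^2n\rceil$ nodes. The stocks offered in stage $j$ are determined before the calls of that stage are chosen. So the probability that all rumors of $S$ are seeded and that all $b$ nodes miss all of them is at most
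$$(1-b/n)^{\delta nm}\le\rho^{2bm}.$$
The expected number of such $b$-sets is therefore at most $(n\rho^{2m})^b/b!$. If $S$ violates the property, there are at least $(n\rho^m)^b/b!$ of them. By Markov's inequality this has probability at most $\rho^{bm}$. Finally, $\sum_{m\ge1}n^m\rho^{bm}=o(1/n)$.
\end{proof}

\begin{defn}
A rumor is \emph{sound} if it is seeded and its block has the property in Lemma \ref{lem:avail}. Let $\cG$ be the event that all rumors are sound and that no node receives more than $\log^2n$ calls in any one of the first $n$ rounds.
\end{defn}
If $k\le n^{1-\e}$, then $\cG$ holds w.h.p.

\section{Analysis of LUF}
Call a node a \emph{laggard} if it is unfinished at the end of stage $t_0$. This section proves the following.

\begin{prop}\label{prop:main}
Let $k\le n^{1-\e}$.
\begin{enumerate}[(i)]
\item For any owners, the number of laggards is $\OP(1)$, and $\max_v(k-h_v(t_0))=\OP(\beta)$.
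\item If there is one source and $k=o(\log n)$, then w.h.p.\ no laggard has wasted a call from an informed node by the end of stage $t_0$.
\item If there is one source and $k/\log n\to\infty$, then all laggards $v$ simultaneously satisfy $f_v(L+t_0)\le h_v(t_0)+\OP(1)$.
\end{enumerate}
\end{prop}

We study one node $v$ at a time and write $h=h_v$. Let $A_s$ be the number of calls to $v$ in stage $s$, and let $N(s)=A_1+\cdots+A_s$. The $A_s$ are independent $\Bin(n,1/n)$ variables.

Expose all the $A_s$ first. Then, round by round, expose the callers of $v$ in the order in which $v$ serves them, followed by the rest of the round. Just before a caller is exposed, let $p$ be the conditional probability that its call is wasted. Give the call a \emph{mark} $U$, chosen uniformly from $[0,p]$ if the call is wasted and from $(p,1]$ if it is not. Given everything exposed earlier, $U$ is uniform on $[0,1]$. So the marks are independent uniform variables, independent of $(A_s)$.

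The $i$th caller in a round is uniform among $n-i+1$ nodes. So if $i\le\log^2n$ and at most $b$ nodes have an offer that $v$ would now waste, then
\begin{equation}\label{eq:p}
p\le\frac{b}{n-\log^2n}\le\frac bn+\frac{2\log^2n}n .
\end{equation}

\begin{lem}\label{lem:waste}
Suppose that $\cG$ holds, and that $v$ wastes a call in stage $s\in[1,t_0]$ while it holds $g<k$ rumors. Then the mark of the call satisfies
$$U\le\rho^{\min\{s-1,k\}-g}+\eta\qquad\text{and}\qquad U\le\nu(s-1)+\eta .$$
\end{lem}
\begin{proof}
Let $m=\min\{s-1,k\}-g$. The first bound is trivial if $m\le0$. Otherwise let $S$ consist of the $\min\{m,m_0\}$ lowest-numbered rumors that $v$ lacks, so that $\max S\le s-1$. Any offer that meets $S$ is useful. Now apply Lemma \ref{lem:avail} and \eqref{eq:p}. The second bound follows from \eqref{eq:p}, since the offer of a finished node is useful.
\end{proof}

In the \emph{Poisson model}, the $A_s$ are independent $\Po(1)$ variables and the calls again carry independent uniform marks. For every $a$ we have $\P(\Bin(n,1/n)=a)\le\frac n{n-1}\P(\Po(1)=a)$. Since $L+t_0\le n$, an event determined by the $A_s$ and the marks up to stage $t_0$ has probability at most $4$ times its probability in the Poisson model. We use Lemma \ref{lem:waste} to reduce to such events, and then compute in the Poisson model.

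By passing to subsequences, it is enough to treat the cases $k=O(\log n)$ and $k/\log n\to\infty$.

\subsection{Few rumors}
Let $k=O(\log n)$. By \eqref{eq:gap}, $r\le r_0$ for a constant $r_0\in(0,1)$. As $r_0e^{1-r_0}<1$, we can fix $\alpha\in(0,1/4)$ with $r_0<1-2\alpha$ and $r_0^{1-2\alpha}e^{1-r_0}<1$. The function $x^{1-2\alpha}e^{1-x}$ increases on $(0,1-2\alpha)$. Hence
$$\kappa:=r^{1-2\alpha}e^{1-r}$$
is bounded away from $1$, and it tends to $0$ if $k=o(\log n)$.

We first show that most nodes finish early.

\begin{claim}\label{cl:early}
$\P(\cG\text{ and }h(s)<k)\le Ce^{-cs}$ for $(1+\alpha)k\le s\le t_0$.
\end{claim}
\begin{proof}
Fix a constant integer $m$ with $\rho^m\le\alpha/10$, and say that a call is \emph{strong} if its mark exceeds $\alpha/8$. Put $s'=\lceil(1-\alpha/4)s\rceil$. Then $(1-\alpha/8)s'\ge k+3\alpha s/8$.

Suppose first that $\cG$ holds and $h(s')\le k-m$. Let $j$ be the last stage in $[1,s']$ in which $v$ wastes a strong call, with $j=0$ if there is none. By Lemma \ref{lem:waste}, $v$ holds more than $\min\{j-1,k\}-m$ rumors when it wastes that call. So $j\le k$ and $h(j)\ge j-m$. Therefore stages $j+1,\ldots,s'$ contain at most $k-j$ strong calls. For fixed $j$, their number is Poisson with mean between $k-j+3\alpha s/8$ and $s$. The Chernoff bound and a union bound over $j$ give probability at most $Ce^{-cs}$.

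Suppose instead that $\cG$ holds, $h(s')>k-m$ and $h(s)<k$. As $s'\ge k$, every call in stages $s'+1,\ldots,s$ with mark above $(1+\rho)/2$ is useful. So there are fewer than $m$ such calls. This too has probability at most $Ce^{-cs}$.
\end{proof}

Fix $\gamma>0$. By Claim \ref{cl:early} and Markov's inequality, there is a constant $C_1=C_1(\gamma)$ such that
$$\cH=\cG\cap\{\nu(s)\le C_1e^{-cs/2}\text{ for all }(1+\alpha)k\le s\le t_0\}$$
has probability at least $1-\gamma-o(1)$. For the rest of this subsection, constants may depend on $\gamma$.

Say that stage $s\ge0$ is \emph{fast} if $h(s)\ge(1-2\alpha)s$. Stage $0$ is fast. Suppose that $\cH$ holds and that a laggard $v$ wastes a call in a stage $s\in[1,t_0]$ that is not fast. If $s-1<(1+\alpha)k$, then $\min\{s-1,k\}\ge(1-\alpha)s-1$, so the exponent in the first bound of Lemma \ref{lem:waste} is at least $\alpha s-1$. Otherwise we use the second bound. In both cases the mark is at most
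$$q_s:=\min\{1,\,C_2e^{-c_2s}+\eta\}$$
for suitable constants $C_2,c_2>0$. Note that $Q:=\sum_{s=1}^{t_0}q_s=O(1)$.

Say that a call in stage $s\ge1$ is \emph{safe} if its mark exceeds $q_s$. Let $X_j$ be the number of safe calls in stages $j+1,\ldots,t_0$. If $\cH$ holds, $v$ is a laggard, and $j$ is the last fast stage up to $t_0$, then all these calls are useful. Hence
\begin{equation}\label{eq:fast}
(1-2\alpha)j+X_j\le h(t_0)\le k-1 .
\end{equation}
In particular $j\le r_0t_0/(1-2\alpha)$. For fixed $j$ in this range, $X_j$ is Poisson with mean $\lambda\ge t_0-j-Q=\Omega(t_0)$. So $r\lambda=\Omega(k)$, and for every $i$,
$$\P(\Po(\lambda)=i)=r^{-i}e^{-\mu\lambda}\,\P(\Po(r\lambda)=i)\le Cr^{-i}e^{-\mu\lambda}/\sqrt k .$$
The same identity with $\lambda=t_0$ and $i=k-1$ shows that $F(t_0)\ge c\,r^{1-k}e^{-\mu t_0}/\sqrt k$. Summing over $i$ and using \eqref{eq:t0}, we get for all $y\ge0$ that
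\begin{equation}\label{eq:Xj}
\P\bigl(X_j\le k-1-y-(1-2\alpha)j\bigr)\le Cr^{y+(1-2\alpha)j}e^{\mu(j+Q)}F(t_0)\le\frac{Cr^y\kappa^j}n .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:main}(i) for $k=O(\log n)$]
Summing \eqref{eq:Xj} over $j$ gives
$$\P(\cH\text{ and }h(t_0)\le k-1-y)\le Cr_0^y/n.$$
Sum over $v$, apply Markov's inequality, and recall that $\gamma$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}(ii)]
Now $r\to0$ and $\kappa\to0$. It is enough to show that, with probability $o(1/n)$, $\cH$ holds and $v$ is a laggard that has wasted a call from an informed node. By \eqref{eq:Xj} we may discard the case $j\ge1$ in \eqref{eq:fast}, and also the case $X_0\le k-2$. So $j=0$ and $X_0=h(t_0)=k-1$. Thus every safe call is useful, and $v$ obtained all its rumors from safe calls.

An informed node always makes a nonempty offer. So $v$ can waste its call only when $v$ already holds a rumor. Hence some safe call is followed by an unsafe one. Put $s_0=\lceil r^{-1/2}\rceil$. Then there is a safe call by stage $s_0$, or an unsafe call after stage $s_0$. In the Poisson model the safe and unsafe calls are independent. Given $X_0=k-1$, the probability of this event is therefore at most
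$$\frac{ks_0}{t_0-Q}+\sum_{s_0<s\le t_0}q_s=o(1).$$
Since $\P(X_0=k-1)=O(1/n)$ by \eqref{eq:Xj}, we are done.
\end{proof}

\subsection{Many rumors}
Let $k/\log n\to\infty$. Put $\Delta=t_0-k$ and $\ell=\lfloor k/2\rfloor$. By \eqref{eq:gap},
$$\Delta\sim\sqrt{2k\log n},\qquad\log n=o(\Delta),\qquad\mu\to0,\qquad\mu^2k\sim2\log n .$$
The \emph{depth} of a call with mark $U$ is the largest integer $m$ with $U\le2\rho^m$. It is nonnegative, and it is at least $m$ with probability at most $2\rho^m$. For $s\ge1$ let $\xi_s$ be the largest depth of a call to $v$ in stage $s$, or $0$ if there is no call. Let $\xi_0=0$, and define
$$Z_s=N(s)-s,\qquad M=\max_{0\le s\le\ell}Z_s,\qquad M^*=1+\max_{0\le s\le\ell}(Z_s+\xi_s).$$
Roughly, $M$ counts the calls that reach $v$ ahead of the supply from a single source, and these are lost under any protocol. We show that a laggard loses at most $M^*$ calls under LUF, and then that $M^*-M$ is bounded in probability.

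\begin{lem}\label{lem:reduce}
There is an event $\cH$ that holds w.h.p.\ such that, uniformly in $v$,
$$\P\bigl(\cH\text{ and }h(t_0)<\min\{k,\,N(t_0)-M^*\}\bigr)=o(1/n).$$
\end{lem}
\begin{proof}
Say that a call is \emph{faulty} if its mark is at most $2\eta$. Suppose that the call in Lemma \ref{lem:waste} is not faulty, and let $m=\min\{s-1,k\}-g$. Then $2\eta<U<2\rho^m$, so
\begin{equation}\label{eq:depth}
m<m_0\qquad\text{and}\qquad m\le\xi_s .
\end{equation}

Put $t'=k+\lfloor\Delta/2\rfloor$ and $\Lambda=\lceil C_3\log n\rceil$, where $C_3$ is a large constant. By the Chernoff bounds, with probability $1-O(n^{-2})$ the calls to $v$ in stages $1,\ldots,t_0$ have the following properties.
\begin{itemize}
\item There are at most $2k$ of them, and at least $\Lambda$ of them come after stage $t'$.
\item At most $\Lambda$ of them are faulty. (The expected number is $2\eta t_0=o(1)$.)
\item Among any $\Lambda$ consecutive ones, at least $m_0$ have marks above $(1+\rho)/2$.
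\end{itemize}
Assume these properties and $\cG$. Let $t\in\{t',t_0\}$ and suppose that $h(t)<k$.

If $v$ wastes a non-faulty call in stages $k+1,\ldots,t$, then it lacks fewer than $m_0$ rumors at that moment. Every later call up to stage $t$ with mark above $(1+\rho)/2$ is useful. So the wasted call is one of the last $\Lambda$ calls up to stage $t$.

Let $j$ be the last stage in $[1,k]$ in which $v$ wastes a non-faulty call, with $j=0$ if there is none. By \eqref{eq:depth}, $h(j)\ge j-m_0$. At most $2\Lambda$ calls are wasted in stages $j+1,\ldots,t$. Therefore
\begin{equation}\label{eq:few}
N(t)-N(j)\le k-j+m_0+2\Lambda .
\end{equation}
Let $\cB(a,t)$ be the event that \eqref{eq:few} holds for some $j\in[a,k]$. It depends only on $(A_s)$. In the Poisson model, $N(t)-N(t-i)-i$ is a martingale in $i$, and $\E e^{-\theta(A_s-1)}\le e^{\theta^2/2}$ for $\theta\ge0$. Doob's inequality gives
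$$\P(\cB(a,t))\le4\exp\left\{-\frac{(t-k-m_0-2\Lambda)^2}{2(t-a)}\right\}.$$
In particular,
$$\P(\cB(0,t'))\le n^{-1/4+o(1)},\qquad\P(\cB(0,t_0))\le n^{-1+o(1)},\qquad\P(\cB(\ell,t_0))\le n^{-2+o(1)} .$$
By the first bound and Markov's inequality, $\cH=\cG\cap\{\nu(t')\le n^{-1/5}\}$ holds w.h.p.

Now take $t=t_0$, and suppose that $\cH$ holds and $v$ is a laggard. Then $\cB(0,t_0)$ occurs. Condition on $(A_s)$ with $N(t_0)\le2k$. The probability that some call in stages $1,\ldots,t_0$ is faulty, or that one of the last $\Lambda$ has mark at most $2n^{-1/5}$, is at most
$$4\eta k+2\Lambda n^{-1/5}=n^{-\Omega(1)}.$$
So at a cost of $o(1/n)$ we may assume that neither happens and that $\cB(\ell,t_0)$ fails. Then $j<\ell$. The last $\Lambda$ calls come after stage $t'$, so they are useful by the second bound of Lemma \ref{lem:waste}. Thus no call is wasted in stages $j+1,\ldots,t_0$. By \eqref{eq:depth},
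$$h(t_0)\ge(j-1-\xi_j)+N(t_0)-N(j)\ge N(t_0)-M^* . \qedhere$$
\end{proof}

A laggard receives calls at rate about $r$. Accordingly, let $\tP$ denote the Poisson model modified so that $A_1,A_2,\ldots$ have mean $r$. The $A_s$ with $s\le0$ keep mean $1$. Let $J$ be the last $s\in[0,\ell]$ with $Z_s=M$, and put
$$W=\sum_{i=0}^{L-1}2^{-i}A_{J-i}.$$
The next lemma uses the classical duality for random walks; see \cite{Fe}, Chapter XII.

\begin{lem}\label{lem:walk}
Under $\tP$ we have $M^*-M+W=\OP(1)$. Moreover $\tE\,r^{-5M^*/4}=O(1)$.
\end{lem}
\begin{proof}
Define $M_\infty,M^*_\infty,J_\infty,W_\infty$ as above with $\ell$ replaced by $\infty$. For $\theta=3\mu/2$,
$$\log\tE e^{\theta(A_1-1)}=r(e^\theta-1)-\theta=-\tfrac38\mu^2+O(\mu^3)\le-\mu^2/3 .$$
So $e^{\theta Z_s}$ is a supermartingale, and
\begin{equation}\label{eq:Mtail}
\tP(M_\infty\ge y)\le e^{-3\mu y/2},\qquad\tP\Bigl(\sup_{s\ge\ell}Z_s\ge0\Bigr)\le e^{-\mu^2\ell/3}=o(1).
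\end{equation}
In particular, w.h.p.\ $M=M_\infty$ and $J=J_\infty$. Also $M^*\le M^*_\infty$.

Let $R_s=\max_{0\le i\le s}Z_i-Z_s$. Reversing the steps shows that $R_s$ has the law of $-\min_{0\le i\le s}Z_i$. The walk has drift $-\mu$ and falls by at most one per step. By Wald's identity its running minimum spends expected time $1/\mu$ at each level. So
\begin{equation}\label{eq:green}
\sum_{s\ge0}\tP(R_s=m)=1/\mu\qquad(m=0,1,\ldots).
\end{equation}
Let $\pi=\tP(Z_s<0\text{ for all }s\ge1)$. Then $\tP(J_\infty=s)=\pi\,\tP(R_s=0)$, and summing over $s$ gives $\pi=\mu$. On the other hand $\pi=\tP(A_1=0)\,\tP(M_\infty=0)$. By the strong Markov property at the first visit to $m$,
\begin{equation}\label{eq:Mpoint}
\tP(M_\infty=m)\le\tP(M_\infty=0)\le e\mu .
\end{equation}

For $s\ge1$, the difference $M_\infty-Z_s$ is at least $R_{s-1}-A_s$. It is also at least $\sup_{i\ge s}Z_i-Z_s$, which has the law of $M_\infty$. So it is at least the average of these two quantities. The variables $R_{s-1}$, $A_s$ and $\sup_{i\ge s}Z_i-Z_s$ are independent. For every integer $x\ge1$, a union bound over the calls gives
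\begin{align*}
\tP(M^*_\infty-M_\infty>x)&\le\sum_{s\ge1}\tE\bigl[2A_s\,\rho^{\,x+M_\infty-Z_s}\bigr]\\
&\le2\rho^x\,\tE\bigl[A_1\rho^{-A_1/2}\bigr]\cdot\tE\bigl[\rho^{M_\infty/2}\bigr]\cdot\sum_{s\ge0}\tE\bigl[\rho^{R_s/2}\bigr]\le C\rho^x .
\end{align*}
Here the last two factors are $O(\mu)$ and $O(1/\mu)$, by \eqref{eq:Mpoint} and \eqref{eq:green}. This proves that $M^*-M=\OP(1)$. As $r\to1$, it also gives $\tE\,r^{-20(M^*_\infty-M_\infty)}=O(1)$. By \eqref{eq:Mtail}, $\tE\,r^{-4M_\infty/3}=O(1)$. H\"older's inequality with exponents $16$ and $16/15$ now yields $\tE\,r^{-5M^*/4}=O(1)$.

Finally, $R_{s+i}=0$ implies $R_{s-1}\le A_s+\cdots+A_{s+i}$. Using $\pi=\mu$ and \eqref{eq:green},
\begin{align*}
\tE\bigl[A_{J_\infty-i};\,J_\infty>i\bigr]&\le\mu\sum_{s\ge1}\tE\bigl[A_s;\,R_{s-1}\le A_s+\cdots+A_{s+i}\bigr]\\
&=\tE\bigl[A_1(1+A_1+\cdots+A_{i+1})\bigr]\le i+3 .
\end{align*}
The $A_s$ with $s\le0$ are independent of $J_\infty$, so the case $J_\infty\le i$ adds at most $1$. Hence $\tE W_\infty\le\sum_{i\ge0}2^{-i}(i+4)=10$.
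\end{proof}

We now return to the original measure.

\begin{lem}\label{lem:tilt}
Let $\cE$ be an event determined by the $A_s$ and the marks up to stage $\ell$. For every integer $x$,
$$\P\bigl(\cE\text{ and }N(t_0)-M^*<k+x\bigr)\le C\,r^{-x}\,\tP(\cE)^{1/5}/n .$$
\end{lem}
\begin{proof}
Up to stage $t_0$, the density of the Poisson model with respect to $\tP$ is $e^{-\mu t_0}r^{-N(t_0)}$. Under $\tP$, the increment $N(t_0)-N(\ell)$ is independent of the stages up to $\ell$ and is Poisson with mean at least $k/2$. It therefore takes each value with probability $O(1/\sqrt k)$. Summing $r^{-i}$ over the values $i<k+x+M^*$ of $N(t_0)$, we bound the probability in the lemma by
$$\frac{Ce^{-\mu t_0}r^{-k-x}}{\mu\sqrt k}\;\tE\bigl[r^{-M^*};\cE\bigr].$$
By H\"older's inequality and Lemma \ref{lem:walk}, the expectation is $O(\tP(\cE)^{1/5})$. On the other hand $1/\mu\le\sqrt k$, so
$$\frac{eK}n\ge F(t_0)\ge e^{-\mu t_0}\sum_{1\le i\le1/\mu}r^{i-k}\,\P(\Po(k)=k-i)\ge\frac{c\,e^{-\mu t_0}r^{-k}}{\mu\sqrt k}. \qedhere$$
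\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}(i) for $k/\log n\to\infty$]
By Lemma \ref{lem:reduce}, w.h.p.\ every laggard satisfies
\begin{equation}\label{eq:lag}
N(t_0)-M^*\le h(t_0)<k .
\end{equation}
By Lemma \ref{lem:tilt}, for each integer $y\ge0$ the expected number of nodes with $N(t_0)-M^*<k-y$ is at most $Cr^y\le Ce^{-\mu y}$. Since $\mu=\Theta(1/\beta)$, the result follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}(iii)]
Let $0\le j\le\ell$. Let $Y_j$ count the calls to $v$ in rounds $j+1,\ldots,j+L$ that end some journey from the source starting after round $j$. In a family of call-disjoint journeys from the source to $v$, at most $j$ start in the first $j$ rounds. The others have distinct last calls. So
$$f_v(L+t_0)\le j+Y_j+N(t_0)-N(j).$$
Take $j=J$. For a laggard that satisfies \eqref{eq:lag}, this gives
\begin{equation}\label{eq:cut}
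f_v(L+t_0)-h(t_0)\le M^*-M+Y_J .
\end{equation}

For $0\le i<L$, a call in round $j+L-i$ can count towards $Y_j$ only if its caller lies in a set of at most $2^{L-i-1}\le2^{-i}n$ nodes, which is determined by the earlier rounds. Given $(A_s)$ and the earlier rounds, the callers of $v$ in that round form a uniformly random set of size $A_{j-i}$. Since $J$ is a function of $(A_s)$, we obtain
\begin{equation}\label{eq:Y}
\E\bigl[Y_J\mid(A_s)\bigr]\le W .
\end{equation}

Fix $\gamma>0$. By Lemma \ref{lem:walk} there is a constant integer $x$ with $\tP(M^*-M+W>x)\le\gamma^5$. By Lemma \ref{lem:tilt}, the probability that \eqref{eq:lag} holds and $M^*-M+W>x$ is at most $C\gamma/n$. If \eqref{eq:lag} holds and $M^*-M+W\le x$, then
$$N(t_0)-M<k+x\qquad\text{and}\qquad W\le x .$$
This event depends only on $(A_s)$. As $M\le M^*$, Lemma \ref{lem:tilt} bounds its probability by $Cr^{-x}/n\le2C/n$. Given the event, $Y_J>x/\gamma$ has probability at most $\gamma$, by \eqref{eq:Y}.

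Now sum over $v$ and use \eqref{eq:cut}. With probability at least $1-3C\gamma-o(1)$, every laggard has $f_v(L+t_0)\le h_v(t_0)+x+x/\gamma$. The constant $C$ does not depend on $\gamma$, so (iii) follows.
\end{proof}

\section{The last rounds}
\begin{proof}[Proof of Theorem \ref{th1}]
We begin with a step that is valid for any owners. Condition on the process up to the end of stage $t_0$, and let $d_v=k-h_v(t_0)$. By Proposition \ref{prop:main}(i) there are $\OP(1)$ laggards, and $\max_vd_v=\OP(\beta)$. In each round a given node is called with probability at least $1-1/e$. So every laggard $v$ receives $d_v$ further calls within $\OP(\beta)$ rounds.

We have $\beta=o(\sqrt n)$, and w.h.p.\ no laggard calls a laggard in the next $\lceil\sqrt n\rceil$ rounds. All other nodes offer all $k$ rumors. Thus w.h.p.
\begin{equation}\label{eq:end}
\text{each laggard $v$ finishes on its $d_v$th call after stage $t_0$.}
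\end{equation}
By \eqref{eq:t0} it follows that, for any owners and $k\le n^{1-\e}$,
\begin{equation}\label{eq:upper}
T\le L+t_0+\OP(\beta)\le\log_2n+t_k+\OP(\beta).
\end{equation}

Now let there be one source, so that $\sigma_k\le\tau_k\le T$. By Lemma \ref{lem:lower},
\begin{equation}\label{eq:late}
\sigma_k>L+t_0
\end{equation}
with probability at least $1-e^{-K/3}$. We can make this probability as close to $1$ as we like by the choice of $K$. Together with \eqref{eq:t0} and \eqref{eq:upper}, this proves (c). It also proves (a) when $k=O(\log n)$, because then $\beta=O(1)$.

For (b), note that every useful call comes from an informed node. So by Proposition \ref{prop:main}(ii), w.h.p.\ each laggard $v$ has received exactly $k-d_v$ calls from informed nodes by the end of stage $t_0$. By \eqref{eq:end} it finishes on its $k$th such call. Hence w.h.p.\ $T\le\max\{\sigma_k,L+t_0\}$, and (b) follows from \eqref{eq:late}.

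It remains to prove (a) when $k/\log n\to\infty$. By Proposition \ref{prop:main}, for a large constant $x$ the following holds with probability close to $1$. There are at most $x$ laggards, and each of them has $f_v(L+t_0)\le k-d_v+x$. Every journey to $v$ ends with a call to $v$, so $f_v$ grows by at most the number of calls that $v$ receives.

If $d_v>x$, it follows that $\tau_k$ is at least the round of the $(d_v-x)$th call to $v$ after stage $t_0$. If $d_v\le x$, we use $\tau_k>L+t_0$, which follows from \eqref{eq:late}. By \eqref{eq:end}, $T-\tau_k$ is then at most the largest of at most $x$ waiting times, each of them for at most $x$ further calls to a given node. Each has expectation at most $x/(1-1/e)$. So $T-\tau_k=\OP(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
We start with the lower bound. If $k\le\log^2n$, there are at most $\log^2n$ owners. Lemma \ref{lem:lower} and \eqref{eq:t0} give $\sigma_k\ge\log_2n+t_k-O(\log\log n)-\OP(\beta)$, which suffices because $\beta=o(t_k)$. If $k>\log^2n$, then $\log_2n+t_k\sim k$. Some node owns at most $k/n$ rumors and so needs at least $(1-1/n)k$ calls. W.h.p.\ this takes $(1-o(1))k$ rounds.

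For $k\le\sqrt n$ the upper bound is \eqref{eq:upper}. So let $k>\sqrt n$, and fix $\gamma>0$. We show that w.h.p.\ $T\le(1+O(\gamma))k$. By Lemmas \ref{lem:seed} and \ref{lem:avail} and Markov's inequality, w.h.p.\ the number $B$ of unsound rumors is at most $k\log^3n/n$.

The marks and inequality \eqref{eq:p} are available for every $k$. Say that a call to $v$ is \emph{reliable} if it is among the first $\log^2n$ served in its round and has mark above $2\eta$. Say that it is \emph{fair} if it is the first served in its round and has mark above $(1+\rho)/2$. The numbers of reliable calls in different stages are independent, are at most $\log^2n$, and have mean $1-o(1)$. Each stage independently contains a fair call with probability at least a constant $c$. By Hoeffding's inequality and a union bound, w.h.p.\ every node receives
\begin{itemize}
\item at least $k-j-\gamma k$ reliable calls in stages $j+1,\ldots,k$, for every $0\le j\le k$, and
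\item at least $3\gamma k$ fair calls in the $\lceil6\gamma k/c\rceil$ stages after stage $k$.
\end{itemize}

Suppose that $v$ wastes a reliable call in stage $j\in[1,k]$. By Lemma \ref{lem:avail} and \eqref{eq:p}, in each block $v$ then lacks fewer than $m_0$ of the sound rumors numbered below $j$. So
$$h_v(j)\ge j-1-B-m_0\lceil k/n\rceil\ge j-\gamma k .$$
Taking the last such $j$, or $j=0$ if there is none, we get $h_v(k)\ge k-2\gamma k$. After stage $k$ a fair call is useful as long as $v$ lacks a sound rumor, again by Lemma \ref{lem:avail} and \eqref{eq:p}. So w.h.p.\ every node holds all sound rumors at the end of stage $k+\lceil6\gamma k/c\rceil$.

At that time at most $B$ rumors have not reached everyone. The highest-numbered of them is transferred on every call from a node that offers it to a node that lacks it. It therefore spreads like a single rumor. By the case $k=1$ of Theorem \ref{th1}, it reaches everyone within $C\log n$ rounds with probability at least $1/2$, whichever nodes hold it. So it takes $O(\log n)$ rounds in expectation. Repeating this for the other rumors, the expected remaining time is $O(B\log n)=o(k)$. Markov's inequality completes the proof.
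\end{proof}

\section{Concluding remarks}
We have determined the time needed to push $k$ rumors to $n$ nodes. For one source and $k\le n^{1-\e}$, coding and foresight together save only $\OP(1)$ rounds over a simple online forwarding rule.

The result can also be read as a packing theorem. Color each useful call by the rumor that it carries. With one source, each color class is a time-respecting spanning arborescence. Kempe, Kleinberg and Kumar \cite{KKK} showed that Edmonds' branching theorem fails for temporal networks: $k$ disjoint journeys to every node need not give $k$ disjoint arborescences of this kind. Theorem \ref{th1} shows that for random calls they exist at time $\tau_k+\OP(1)$, and w.h.p.\ at time $\tau_k$ itself when $k=o(\log n)$. Moreover they can be built online.

Several questions remain. We do not know whether some uncoded protocol, online or offline, finishes exactly at $\tau_k$ w.h.p.\ when $k$ is of order $\log n$ or larger. It would be interesting to obtain equally precise results for the pull model and for calls along the edges of a sparse random graph. Finally, our proof relies on a common numbering of the rumors. One may ask whether sending a uniformly random useful rumor is asymptotically optimal as well.

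\end{document}
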